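# Which random variables can a drift reach? A median criterion for all linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the random targets that a deterministic linear system can reach with an adapted control of almost surely finite energy. The system may be infinite dimensional, the filtration is arbitrary, and no moments are assumed. The criterion is a formula in conditional medians. Moreover, one control is optimal, up to a constant, for all moderate functions of the energy at once. For the representation $\xi=\int_0^T\beta_t\,dt$, this settles every class $L^q(\Omega;L^p(0,T))$ with $1<p\le\infty$ and $0\le q<\infty$, and answers two questions of Biagini and Žitković. We also determine exactly which additive Lévy noises can be cancelled by a drift control.

## 1. Introduction

When can a random variable be written as
$$\xi=\int_0^T\beta_t\,dt \tag{1}$$
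with $\beta$ adapted and in a given integrability class? This is the simplest case of a basic problem in stochastic control: describe the random terminal states that a linear system can reach.

### Previous results

Write $M_t=\mathbb E[\xi\mid\mathcal F_t]$.

* Lü, Yong and Zhang [10] proved that, in a Brownian filtration, every $\xi\in L^q$, $1<q<\infty$, has a representation with $\beta\in L^1(0,T;L^q(\Omega))$. This fails if $L^1(0,T)$ is replaced by $L^p(0,T)$ with $p>1$.
* Bank, Soner and Voß [1, Lemma 5.4] proved that $\xi\in L^2$ has a representation with $\mathbb E\int\beta^2<\infty$ if and only if $\int_0^T(T-t)^{-1}d\,\mathbb E M_t^2<\infty$. See also [3, Theorem 2.1].
* Biagini and Žitković [3, Theorem 3.1] treated the pathwise condition $\int\beta^2<\infty$ a.s., assuming that all local martingales are continuous. Such a $\beta$ exists if and only if *some* local martingale $M'$, under *some* equivalent measure, satisfies $M'_T=\xi$ and $\int_0^T(T-t)^{-1}d\langle M'\rangle_t<\infty$ a.s.

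Biagini and Žitković ask whether "some" can be replaced by "every". They also leave open the choice of a canonical pathwise representation. For $1<p<2$, both [3] and [10] contain sufficient conditions.

For general systems, the theory works with moment conditions and asks whether zero, or every target, is exactly or approximately reachable. See [2, 13] and the recent finite-dimensional classification of Lü and Wang [9]. I know of no earlier description of the individual targets reachable with almost surely finite energy, beyond the result in [3].

### Method and scope

Convex duality is unavailable without moments, and conditional expectations give the wrong answer even for bounded targets (Proposition 6). The main new tools are an inequality for conditional medians (Lemma 8) and a closure theorem in $L^0$ (Theorem 11).

We combine these with pathwise completion of squares. That technique is classical, and its reading as regret against a clairvoyant controller is used in online control [7]. Regularized Gramians appear in [2]. Conditional medians were studied in [12], and replacing averages by medians is a familiar device in harmonic analysis [11]. We also use the good-$\lambda$ method [4].

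Throughout, the dynamics are deterministic. Arbitrary additive noise is covered, by subtracting it from the target. Multiplicative noise is not treated.

## 2. Results

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},\mathbb P)$ satisfy the usual conditions. Targets are $\mathcal F_T$-measurable. Let $U$ and $E$ be real separable Hilbert spaces. Put $H=L^2(0,T;U)$, with norm $\|\cdot\|$, and let $\Pi_t$ be multiplication by $1_{[0,t]}$.

A *linear system* is a bounded operator $\Lambda:H\to E$. A *control* is a progressive process with almost all paths in $H$. A target $\xi$ is *reachable* if $\Lambda u=\xi$ a.s. for some control $u$.

We assume that $\Lambda u=\int\Gamma_tu_t\,dt$ for $u$ vanishing near $T$, where $\Gamma_t:U\to E$ is strongly measurable and $\int_0^t\|\Gamma_s\|^2ds<\infty$ for $t<T$. **This loses no generality.** Applying an injective Hilbert–Schmidt operator to both sides of $\Lambda u=\xi$ makes $\Lambda$ Hilbert–Schmidt, and it then has such a kernel. For $\dot x=Ax+Bu$ with $B$ bounded, one takes $\Gamma_t=e^{(T-t)A}B$.

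Set $\Lambda_t=\Lambda(I-\Pi_t)$ and $Q_t=\Lambda_t\Lambda_t^*$, so that $\langle Q_ty,y\rangle=\int_t^T|\Gamma_s^*y|^2ds$. For $\varepsilon>0$ define
$$R_t^\varepsilon=(Q_t+\varepsilon)^{-1},\qquad K_t^\varepsilon=\Gamma_t^*R_t^\varepsilon,\qquad m_t^\varepsilon=\operatorname{med}(K_t^\varepsilon\xi\mid\mathcal F_t),$$
$$J_\varepsilon=\langle R_0^\varepsilon\xi,\xi\rangle+\int_0^T|K_t^\varepsilon\xi-m_t^\varepsilon|^2\,dt .$$
Here med is the lower conditional median, taken coordinatewise in a fixed orthonormal basis of $U$.

Call $\Phi:[0,\infty)\to[0,\infty)$ *moderate* if it is continuous and nondecreasing, $\Phi(0)=0$, and $\Phi(2x)\le\kappa\Phi(x)$ for some $\kappa$. Examples are $x^q$ for $q>0$, $\log(1+x)$ and $x\wedge1$.

**Theorem 1 (all linear systems).** *A target $\xi$ is reachable if and only if $(J_\varepsilon)_{\varepsilon>0}$ is bounded in probability. In that case there is a single control $u^*$ reaching $\xi$ such that*
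$$C^{-1}\,\mathbb E\Phi(\|u^*\|^2)\le\sup_{\varepsilon>0}\mathbb E\Phi(J_\varepsilon)\le C\,\mathbb E\Phi(\|u\|^2)$$
*for every moderate $\Phi$ and every control $u$ reaching $\xi$. The constant $C$ depends only on $\kappa$.*

Reachability depends on $\mathbb P$ only through its null sets. The test can therefore be run under any one equivalent measure.

### An explicit feedback

Consider the following two conditions.

* **(H1)** $Q_t$ is boundedly invertible for every $t<T$.
* **(H2)** $|\Gamma_s^*y|^2\le C(T-t)^{-1}\langle Q_ty,y\rangle$ for all $y\in E$ and $t\le s<T$.

Both hold for controllable time-invariant systems in finite dimensions. Condition (H1) holds for every system $\dot x=Ax+Bu$ with bounded $B$ that is null controllable in all positive times, if $E$ is its reachable space. This includes the heat equation. Section 4 verifies these claims.

Under (H1) we may take $\varepsilon=0$, and we then drop the superscript. The *median feedback* is
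$$\hat u_t=m_t-K_t\hat X_t,\qquad \hat X_t=\int_0^t\Gamma_s\hat u_s\,ds .$$
A controller who knew $\xi$ would play $K_t(\xi-\hat X_t)$. The feedback plays the conditional median of that action. Put
$$I_p=\langle Q_0^{-1}\xi,\xi\rangle^{p/2}+\int_0^T|K_t\xi-m_t|^p\,dt .$$
The *success event* of a progressive process $u$ is $\{u\in L^p(0,T;U),\ \Lambda u=\xi\}$. Under (H2) the kernel $\Gamma$ is bounded, so this also makes sense for $p<2$.

**Theorem 2.** *Assume (H1). Let $p=2$, or assume (H2) and let $1<p<\infty$.*

1. *The success event of $\hat u$ is $\{I_p<\infty\}$. On it, $\|\hat u\|_p^p\asymp I_p$, with equality when $p=2$.*
2. *If some $u$ succeeds a.s., then so does $\hat u$, and $\mathbb E\Phi(\|\hat u\|_p^p)\le C\,\mathbb E\Phi(\|u\|_p^p)$ for every moderate $\Phi$. Here $C$ depends only on $\kappa$, $p$ and the system.*
3. *If $\xi$ is $\mathcal F_{T-}$-measurable, the success event of every progressive $u$ is a.s. contained in that of $\hat u$.*

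For (1), let $\mu_t=\operatorname{med}(\xi\mid\mathcal F_t)$ and
$$\Theta_p=\Big\|\frac{\xi-\mu_t}{T-t}\Big\|_{L^p(0,T)} .$$
Membership of $L^0(\Omega)$ means almost sure finiteness.

**Corollary 3.** *Let $\xi$ be real, $1<p\le\infty$ and $0\le q<\infty$. Then (1) holds for some progressive $\beta$ with $\|\beta\|_p\in L^q(\Omega)$ if and only if $|\xi|+\Theta_p\in L^q(\Omega)$. For $p<\infty$, the same process works whenever any process does:*
$$\hat\beta_t=\frac{\mu_t}{T-t}-\int_0^t\frac{\mu_s}{(T-s)^2}\,ds .$$
*For $q=p<\infty$, the condition is equivalent to*
$$\xi\in L^p\quad\text{and}\quad\int_0^T\frac{\mathbb E\big[([M]_T-[M]_t)^{p/2}\big]}{(T-t)^p}\,dt<\infty .$$

Thus $\hat\beta$ is a canonical representation of the kind sought in [3].

### Applications

Let $A$ generate a $C_0$-semigroup on $E$, and let $B:U\to E$ be bounded. Let $L$ be an $E$-valued $(\mathcal F_t)$-Lévy process. Consider the mild solution of
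$$dx=(Ax+Bu)\,dt+dL,\qquad x_0=0 .$$
Let $c_s(z)\in[0,\infty]$ be the least $L^2$ norm of a deterministic control steering the noiseless system from $z$ to $0$ in time $s$.

**Theorem 4 (cancelling Lévy noise).** *Some control makes $x_T$ deterministic if and only if $L$ has no Gaussian part and*
$$\sum_{r<T}c_{T-r}(\Delta L_r)^2<\infty\quad\text{a.s.} \tag{2}$$
*If $L$ is symmetric, one can then achieve $x_T=0$.*

*Suppose $L=f\ell$, where $0\ne f\in E$ and $\ell$ is a real Lévy process with Lévy measure $\nu_\ell$. In the cases below, (2) is equivalent to $\int_{|z|<1/2}w(z)\,\nu_\ell(dz)<\infty$.*

* *Let $\dim E<\infty$, and suppose $k$ is the least integer with $f\in\sum_{j<k}\operatorname{ran}A^jB$. Then $w(z)=z^2\log(1/|z|)$ if $k=1$, and $w(z)=|z|^{2/(2k-1)}$ if $k\ge2$.*
* *Take the Dirichlet heat equation on a smooth bounded connected domain $\mathcal O$, controlled on a nonempty open set $\mathcal O_0$. If $f$ is not a.e. zero on $\mathcal O\setminus\overline{\mathcal O_0}$, then $w(z)=1/\log(1/|z|)$.*

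For example, a force can exactly cancel $\alpha$-stable noise in the position of a particle if and only if $\alpha<2/3$.

**Theorem 5.** *Let $W$ be an $(\mathcal F_t)$-Brownian motion in $\mathbb R^d$, let $g:\mathbb R^d\to\mathbb R$ be Borel, and let $1<p<\infty$. Then $g(W_T)$ has a representation (1) with paths in $L^p$ if and only if $\mathbb R^d$ is covered, up to a null set, by countably many Borel sets $F$ satisfying*
$$\iint_{F\times F}\frac{|g(x)-g(y)|^p}{|x-y|^{d+2p-2}}\,dx\,dy<\infty . \tag{3}$$

For $p=2$ and $g\in C^2(\mathbb R)$, only constants qualify [3, Proposition 4.1]. In contrast, every countably valued $g$ qualifies.

Finally, the "some versus every" question has a negative answer.

**Proposition 6.** *In a Brownian filtration there is an indicator $\xi$ that has a representation (1) with bounded paths, although $\int_0^T(T-t)^{-1}d\langle M\rangle_t=\infty$ with probability at least $1/2$.*

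## 3. Medians

Let $L^2(\varrho)$ be separable, with $\varrho$ $\sigma$-finite. Choose representatives so that $(f,x)\mapsto f(x)$ is jointly measurable. For a probability measure $\pi$ on $L^2(\varrho)$ define
$$\operatorname{med}(\pi)(x)=\inf\{r:\ \pi(f:f(x)\le r)\ge1/2\}.$$
This is jointly measurable in $(\pi,x)$. By Fubini's theorem it commutes with translations, and its restriction to a set depends only on the law of the restriction of $f$ to that set. Counting measure gives the coordinatewise median on $U$.

**Lemma 7.** *If $\pi(\|f-a\|\le r)\ge3/4$, then $\|\operatorname{med}(\pi)-a\|\le2r$. In particular, med is a Borel map into $L^2(\varrho)$.*

*Proof.* For each $x$, the set of $f$ with $|f(x)-a(x)|\ge|\operatorname{med}(\pi)(x)-a(x)|$ has measure at least $1/2$. Its intersection with the ball has measure at least $1/4$. Hence
$$\tfrac14|\operatorname{med}(\pi)(x)-a(x)|^2\le\int_{\|f-a\|\le r}|f(x)-a(x)|^2\,\pi(df).$$
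Integrate in $x$. ∎

For a jointly measurable $U$-valued process $\eta$, the process $m_t=\operatorname{med}(\eta_t\mid\mathcal F_t)$ has a progressive version. For its $j$th coordinate, take the infimum of the rationals $r$ for which the optional projection of $1_{\{\eta^j\le r\}}$ is at least $1/2$. Set $m=0$ where these coordinates are not square summable. For each $t$, this happens only on a null set.

**Lemma 8 (median inequality).** *Let $a$ be progressive, let $1\le p<\infty$, and set*
$$S=\int_0^T|\eta_t-a_t|^pdt,\qquad D=\int_0^T|m_t-a_t|^pdt,\qquad C_p=2^{p+3}.$$

1. *For $x,\lambda>0$, we have $\mathbb P(D>x)\le8\,\mathbb P(S>\lambda)+C_p\lambda/x$. In particular, $S<\infty$ a.s. implies $D<\infty$ a.s.*
2. *For moderate $\Phi$, we have $\mathbb E\Phi(D)\le C(p,\kappa)\,\mathbb E\Phi(S)$.*
3. *If $S$ is $\mathcal F_{T-}$-measurable, then a.s. on $\{S<\infty\}$ the function $|m_t-a_t|^p$ is integrable near $T$.*

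*Proof.* Put $d_t=|m_t-a_t|$. Apply Lemma 7 to the conditional law of $\eta_t$, with $r\uparrow d_t/2$. This gives
$$\mathbb P\big(|\eta_t-a_t|\ge d_t/2\mid\mathcal F_t\big)\ge1/4 .$$
Let $G=\{S\le\lambda\}$, and let $Z_t=\mathbb P(G\mid\mathcal F_t)$ be càdlàg. Where $Z_t\ge7/8$, the intersection of the preceding event with $G$ has conditional probability at least $1/8$. Therefore
$$d_t^p\,1_{\{Z_t\ge7/8\}}\le C_p\,\mathbb E\big[|\eta_t-a_t|^p1_G\mid\mathcal F_t\big].$$
For any stopping time $\sigma\le T$, multiply by $1_{\{\sigma<t\}}$ and integrate:
$$\mathbb E\int_\sigma^Td_t^p\,1_{\{Z_t\ge7/8\}}\,dt\le C_p\lambda\,\mathbb P(\sigma<T). \tag{4}$$
Doob's inequality gives $\mathbb P(\inf_tZ_t<7/8)\le8\,\mathbb P(S>\lambda)$. Taking $\sigma=0$ and using Markov's inequality proves part 1. If $G\in\mathcal F_{T-}$, then $Z_t\to1$ on $G$ as $t\uparrow T$, so (4) also proves part 3.

For part 2, let $D^n_t=\int_0^t(d_s\wedge n)^pds$. Use (4) with $\lambda=\delta x$ and $\sigma=\inf\{t:D_t^n>x\}\wedge T$. We obtain
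$$\mathbb P(D_T^n>2x)\le8\,\mathbb P(S>\delta x)+C_p\delta\,\mathbb P(D_T^n>x).$$
Integration against $d\Phi(x)$ yields
$$\kappa^{-1}\mathbb E\Phi(D_T^n)\le8\,\mathbb E\Phi(S/\delta)+C_p\delta\,\mathbb E\Phi(D_T^n).$$
Take $\delta=1/(2\kappa C_p)$ and absorb the last term, which is finite. Then let $n\to\infty$ and use the doubling property of $\Phi$. ∎

## 4. A pathwise identity

This section is deterministic. Fix $\varepsilon>0$, or $\varepsilon=0$ under (H1), and omit the superscript.

Since $\|Q_s-Q_t\|\le\int_s^t\|\Gamma\|^2$, both $Q$ and $R$ are locally absolutely continuous on $[0,T)$. Almost everywhere they have strong derivatives $\dot Q=-\Gamma\Gamma^*$ and $\dot R=K^*K$.

For $u\in L^2_{\rm loc}([0,T);U)$ put
$$X_t=\int_0^t\Gamma_su_s\,ds,\qquad a_t=u_t+K_tX_t .$$
Then $(RX)'=K^*a$, so
$$u_t=a_t-\Gamma_t^*\int_0^tK_s^*a_s\,ds . \tag{5}$$
Conversely, given $a$, define $u$ by (5). Differentiation shows that $X_t=(Q_t+\varepsilon)\int_0^tK_s^*a_s\,ds$, so $a=u+KX$. Thus $u\leftrightarrow a$ is a bijection of $L^2_{\rm loc}$ that preserves progressive measurability. The same holds on $L^p_{\rm loc}$ when $\Gamma$ is bounded.

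For $y\in E$, let $r_t=y-X_t$ and $e_t=a_t-K_ty=u_t-K_tr_t$. Then
$$\langle Rr,r\rangle'=|Kr|^2-2\langle u,Kr\rangle=|e|^2-|u|^2 .$$
Hence
$$\int_0^t|u|^2+\langle R_tr_t,r_t\rangle=\langle R_0y,y\rangle+\int_0^t|a-Ky|^2 . \tag{6}$$
As $t\uparrow T$, we have $Q_t\to0$ strongly. For $\varepsilon>0$ it follows that $u\in H$ if and only if $a-Ky\in H$, and then
$$\|u\|^2+\varepsilon^{-1}|y-\Lambda u|^2=\langle R_0y,y\rangle+\|a-Ky\|^2 . \tag{7}$$

**Lemma 9.** *Take $\varepsilon=0$, under the hypotheses of Theorem 2. Then $e\in L^p$ if and only if $u\in L^p$ and $\Lambda u=y$. In that case*
$$\|u\|_p^p\asymp\langle R_0y,y\rangle^{p/2}+\|e\|_p^p ,$$
*with equality for $p=2$.*

*Proof.* First let $p=2$. If $u\in H$ and $\Lambda u=y$, then $r_t=\Lambda_tu$. Since $\Lambda_t^*R_t\Lambda_t$ is an orthogonal projection, $\langle R_tr_t,r_t\rangle\le\int_t^T|u|^2\to0$. Now (6) gives the equality.

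Conversely, if $e\in H$, then (6) shows that $u\in H$ and that $\langle R_tr_t,r_t\rangle$ is bounded. For every $z\in E$,
$$\langle r_t,z\rangle^2\le\langle R_tr_t,r_t\rangle\langle Q_tz,z\rangle\to0 .$$
Hence $\Lambda u=y$.

Now assume (H2). For $t\le s$ it gives $\|\Gamma_s^*Q_t^{-1/2}\|^2\le C/(T-t)$, and therefore
$$\|K_t\Gamma_s\|\le C/(T-t). \tag{8}$$
If $u\in L^p$ and $\Lambda u=y$, then $|y|\le C\|u\|_p$ and
$$|e_t|\le|u_t|+\frac{C}{T-t}\int_t^T|u_s|\,ds .$$
Hardy's inequality gives $\|e\|_p\le C\|u\|_p$.

Conversely, let $e\in L^p$. Since $(Rr)'=-K^*e$,
$$u_t=e_t+\Gamma_t^*R_0y-\int_0^t(K_s\Gamma_t)^*e_s\,ds,\qquad r_t=Q_tR_0y-\int_0^tQ_tK_s^*e_s\,ds .$$
By (8) and the dual Hardy inequality, $\|u\|_p\le C(|y|+\|e\|_p)$. Also $Q_tK_s^*=\int_t^T\Gamma_v(K_s\Gamma_v)^*dv$ has norm at most $C(T-t)/(T-s)$. Dominated convergence gives $r_t\to0$. ∎

We now verify the claims made about (H1) and (H2).

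**Lemma 10.** *Let $A$ be an $n\times n$ matrix and $h(t)=B^*e^{\pm tA^*}y$. For $j<n$ and $0<s\le T$,*
$$\sup_{[0,s]}|h^{(j)}|\le Cs^{-j-1/2}\|h\|_{L^2(0,s)},$$
*with $C$ independent of $s$ and $y$.*

*Proof.* By the Cayley–Hamilton theorem, each coordinate of $t\mapsto h(st)$ solves a monic differential equation of order $n$. Its constant coefficients lie in a fixed compact set. The $L^2(0,1)$ norm of a solution is a norm on the $n$ initial values, and depends continuously on the coefficients. By compactness it uniformly dominates the $C^{n-1}[0,1]$ norm. Rescale. ∎

The case $j=0$ is (H2). Condition (H1) for controllable finite-dimensional systems is Kalman's theorem.

Next, suppose a semigroup system is null controllable in every positive time. Then $\operatorname{ran}e^{(T-t)A}\subset\operatorname{ran}\Lambda_t$, so $\operatorname{ran}\Lambda_t=\operatorname{ran}\Lambda$ for all $t<T$. Take $E$ to be this space with the quotient norm. By the closed graph theorem, $e^{sA}$ maps boundedly into $E$ for $s>0$. Thus $\Gamma_t=e^{(T-t)A}B$ is a locally bounded kernel into $E$. Each $\Lambda_t$ is onto, which is (H1).

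## 5. The closure theorem and the proof of Theorem 1

Komlós-type arguments, such as [5, Lemma A1.1], give a finite limit when the *convex hull* of a sequence is bounded in probability. The next result needs only boundedness of the sequence itself.

**Theorem 11.** *Let $u^n$ be controls with $(\|u^n\|)$ bounded in probability and $\Lambda u^n\to\xi$ in probability. Then some control $u$ reaches $\xi$ and satisfies, along a subsequence,*
$$\mathbb P(\|u\|>2\lambda)\le4\liminf_n\mathbb P(\|u^n\|>\lambda)\qquad\text{for all }\lambda>0 .$$

We use the following observation. If $u:\Omega\to H$ is measurable and $\Pi_tu$ is $\mathcal F_t$-measurable for rational $t$, then $u$ has a progressive version. Indeed, take the left derivative of the continuous adapted process $\int_0^tu_s\,ds$.

*Proof.* We take a randomized limit of $u^n$, and then remove the randomization by a median that respects the order of time.

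**Step 1: a causal centre.** Let $N=\ker\Lambda$ and $N_t=N\cap\ker\Pi_t$. The spaces $N_t$ are nested, so their orthogonal projections commute. By the spectral theorem, we may identify $N$ with some $L^2(\varrho)$ in which the projections onto $N_t$, for rational $t$, are multiplications by indicators. Use the median of Section 3 in this model. The projection of $\operatorname{med}(\pi)$ onto $N\ominus N_t$ then depends only on the corresponding projection of $\pi$.

Let $\mathcal M$ be the set of probability measures on $H$ carried by a single coset of $N$. It is closed under weak convergence, and so is a Polish space. For $\rho\in\mathcal M$ and $v$ in its coset, put
$$\operatorname{ctr}(\rho)=v+\operatorname{med}(\rho-v),$$
where $\rho-v$ is the translated measure on $N$. This point lies in the same coset and does not depend on $v$. Choosing $v\perp N$ shows that ctr is Borel and, by Lemma 7, that
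$$\rho(\|\cdot\|\le\lambda)\ge3/4\ \Longrightarrow\ \|\operatorname{ctr}(\rho)\|^2\le\|v\|^2+4(\lambda^2-\|v\|^2)\le4\lambda^2 . \tag{9}$$

We claim that, for rational $t$, $\Pi_t\operatorname{ctr}(\rho)$ is a Borel function of the image measure $\Pi_t\rho$.

Suppose $\Pi_t\rho=\Pi_t\rho'$. The images of the two cosets under $\Pi_t$ are countable unions of weakly compact sets, hence Borel. Both carry the common image measure, so they intersect. Choose $v,v'$ in the two cosets with $\Pi_tv=\Pi_tv'$.

Then $\rho-v$ and $\rho'-v'$ have the same image under $\Pi_t$. Since $\Pi_t$ vanishes on $N_t$ and is injective on $N\ominus N_t$, these measures have the same projection onto $N\ominus N_t$. Their medians therefore differ by an element of $N_t$. Hence $\Pi_t\operatorname{ctr}(\rho)=\Pi_t\operatorname{ctr}(\rho')$.

Between standard Borel spaces, a Borel map that is constant on the fibres of another Borel map is a Borel function of that map. This follows from Lusin's separation theorem, and it proves the claim.

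**Step 2: a randomized limit.** Embed $H$ in $\mathbb R^{\mathbb N}$ by an orthonormal basis. Closed balls become compact, so the laws of $u^n$ are tight.

We apply the compactness theorem for stable convergence [8, Chapter 3]. It gives a subsequence and a random probability measure $\rho$ on $\mathbb R^{\mathbb N}$ such that
$$\mathbb E[Y\varphi(u^n)]\to\mathbb E\Big[Y\int\varphi\,d\rho\Big]$$
for every integrable $Y$ and bounded continuous $\varphi$. The portmanteau theorem gives
$$\mathbb E\,\rho(\|\cdot\|>\lambda)\le\liminf_n\mathbb P(\|u^n\|>\lambda). \tag{10}$$
In particular, $\rho$ is a.s. carried by $H$.

For $h\in H$, we have weak convergence in $L^2(\mathbb P)$:
$$e^{i\langle u^n,h\rangle}\rightharpoonup\hat\rho(h):=\int e^{i\langle v,h\rangle}\rho(dv).$$
This is immediate when $h$ has finitely many nonzero coordinates. It extends to all $h$ by boundedness in probability.

Take $h=\Lambda^*y$, with $y$ in a countable dense set. Then $\hat\rho(\Lambda^*y)=e^{i\langle\xi,y\rangle}$, so $\rho$ is a.s. carried by $\{v:\Lambda v=\xi\}$.

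If instead $h\in\Pi_tH$, then $\hat\rho(h)$ is $\mathcal F_t$-measurable. Countably many such evaluations separate the probability measures on $\Pi_tH$, and so generate the Borel $\sigma$-field on that space of measures. Thus $\Pi_t\rho$ is $\mathcal F_t$-measurable.

**Step 3.** Put $u=\operatorname{ctr}(\rho)$. Then $\Lambda u=\xi$, and $u$ has a progressive version by Steps 1 and 2. The tail bound follows from (9), (10) and Markov's inequality. ∎

**Proof of Theorem 1.** Suppose $u$ reaches $\xi$. Apply Lemma 8 with $p=2$, $\eta=K^\varepsilon\xi$ and $a=u+K^\varepsilon X$. By (7),
$$\langle R_0^\varepsilon\xi,\xi\rangle+S=\|u\|^2 .$$
Hence $S\le\|u\|^2$ and $J_\varepsilon\le2\|u\|^2+2D$. Parts 1 and 2 of the lemma give boundedness in probability and the right-hand inequality, uniformly in $\varepsilon$.

Conversely, suppose $(J_\varepsilon)$ is bounded in probability. Taking $u=0$ in (7) shows that $K^\varepsilon\xi\in H$. Thus $m^\varepsilon\in H$ a.s. Let $u^\varepsilon$ be the control given by (5) with $a=m^\varepsilon$. By (7),
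$$\|u^\varepsilon\|^2+\varepsilon^{-1}|\xi-\Lambda u^\varepsilon|^2=J_\varepsilon .$$
Theorem 11 therefore applies along $\varepsilon=1/n$ and produces a control $u^*$ reaching $\xi$. Its tail bound and Fatou's lemma give
$$\mathbb E\Phi(\|u^*\|^2/4)\le4\sup_\varepsilon\mathbb E\Phi(J_\varepsilon).$$
This is the left-hand inequality, with constant $4\kappa^2$. ∎

## 6. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** The paths of $K\xi$ lie in $L^p_{\rm loc}[0,T)$. Lemma 8(1), applied with $a=0$ on compact subintervals, gives the same for $m$. So $\hat u$ is well defined and corresponds to $a=m$ in (5). Part 1 is now Lemma 9.

Given a progressive $u$, put $a_t=u_t+K_tX_t$ where $\int_0^t|u|^p<\infty$, and $a_t=0$ elsewhere. Use Lemma 8 with $\eta=K\xi$. On the success event of $u$, Lemma 9 gives
$$S\le C\|u\|_p^p,\qquad I_p\le C(\|u\|_p^p+D).$$
Part 2 follows from Lemma 8(1) and (2).

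If $\xi$ is $\mathcal F_{T-}$-measurable, so is $S$. Lemma 8(3), together with local integrability, gives $I_p<\infty$ a.s. on the success event of $u$. This is part 3. ∎

**Proof of Corollary 3.** Here $\Gamma_t=1$, $Q_t=T-t$ and $m_t=\mu_t/(T-t)$. For $p<\infty$, the criterion is Theorem 2, and the formula for $\hat\beta$ is (5).

Let $q=p$. By Lemma 9, a representation exists if and only if $\xi\in L^p$ and some progressive $b$ satisfies
$$\int_0^T\mathbb E|\xi-b_t|^p\,(T-t)^{-p}\,dt<\infty .$$
Since $\|\xi-M_t\|_{L^p}\le2\|\xi-b_t\|_{L^p}$, we may take $b=M$. The Burkholder–Davis–Gundy inequality gives the stated condition.

Now let $p=\infty$, and suppose $\beta$ represents $\xi$. Then $|\xi-X_t|\le(T-t)\|\beta\|_\infty$. Put $Z_t=\mathbb P(\|\beta\|_\infty\le\lambda\mid\mathcal F_t)$. Where $Z_t\ge3/4$, Lemma 7 gives $|\mu_t-X_t|\le2\lambda(T-t)$. Hence, by Doob's inequality,
$$\mathbb P(\Theta_\infty>3\lambda)\le\mathbb P\big(\inf_{t\le T}Z_t<3/4\big)\le4\,\mathbb P(\|\beta\|_\infty>\lambda).$$
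Together with $|\xi|\le T\|\beta\|_\infty$, this proves necessity.

For sufficiency, solve $\dot X=2(\mu-X)/(T-t)$ with $X_0=0$. Then
$$\Big(\frac{\xi-X_t}{(T-t)^2}\Big)'=\frac{2(\xi-\mu_t)}{(T-t)^3},$$
so $|\xi-X_t|\le(T-t)(|\xi|/T+2\Theta_\infty)$. Thus $X_T=\xi$ and $\|\dot X\|_\infty\le2|\xi|/T+6\Theta_\infty$. ∎

## 7. Proof of Theorem 4

We have $x_T=\Lambda u+\zeta$, where $\zeta=\int_0^Te^{(T-r)A}dL_r$. Let $\nu$ be the Lévy measure of $L$. By Campbell's theorem for Poisson sums, (2) is equivalent to
$$c_s(z)<\infty\ \ ds\otimes\nu\text{-a.e.},\qquad\int_0^T\!\!\int\big(1\wedge c_s(z)^2\big)\,\nu(dz)\,ds<\infty . \tag{11}$$

For $y=e^{(T-r)A}z$, the spectral theorem gives
$$\langle R_r^\varepsilon y,y\rangle\uparrow\inf\{\|v\|^2:\Lambda_rv=y\}=c_{T-r}(z)^2\qquad(\varepsilon\downarrow0). \tag{12}$$
When this is finite, the minimizer is $v(r,z)=\lim_{\varepsilon\downarrow0}\Lambda_r^*R_r^\varepsilon y$. It is Borel in $(r,z)$ and supported in $[r,T]$.

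**Sufficiency.** Let $\mathsf n$ be the jump measure of $L$, and $\tilde{\mathsf n}$ the compensated measure. Put
$$\mathcal D=\{(r,z):|z|\le1,\ c_{T-r}(z)\le1\}.$$
By (11), $\mathcal D^c$ has finite intensity and $v$ is square integrable on $\mathcal D$. Hence
$$V=\int_{\mathcal D}v\,d\tilde{\mathsf n}+\int_{\mathcal D^c}v\,d\mathsf n$$
is a random element of $H$. Only times $r<t$ contribute to $\Pi_tV$, so $V$ has a progressive version.

Now $\Lambda v(r,z)=e^{(T-r)A}z$, and $L$ has no Gaussian part. The Lévy–Itô decomposition shows that $\zeta-\Lambda V$ is deterministic, and is zero if $L$ is symmetric. Take $u=-V$.

**Necessity.** Suppose $\xi=\zeta+y_0$ is reachable for a deterministic $y_0$. Define bounded operators $\Psi_r^\varepsilon:E\to E\oplus H$ by
$$\Psi_r^\varepsilon z=\Big((R_0^\varepsilon)^{1/2}y,\ \big(1_{\{t<r\}}K_t^\varepsilon y\big)_{t<T}\Big),\qquad y=e^{(T-r)A}z .$$
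By (6) with $u=0$, and by (12), we have $\|\Psi_r^\varepsilon z\|\uparrow c_{T-r}(z)$. By the stochastic Fubini theorem,
$$\Xi^\varepsilon(L):=\int_0^T\Psi_r^\varepsilon\,dL_r=\Big((R_0^\varepsilon)^{1/2}\zeta,\ \Big(K_t^\varepsilon\int_t^Te^{(T-r)A}dL_r\Big)_{t<T}\Big).$$

The part of $\zeta$ before $t$ is $\mathcal F_t$-measurable, and the part after $t$ is independent of $\mathcal F_t$. Since medians commute with translations, $J_\varepsilon=\|\Xi^\varepsilon(L)-\gamma^\varepsilon\|^2$ for a deterministic $\gamma^\varepsilon$.

Let $\tilde L=L-L'$, where $L'$ is an independent copy of $L$. By Theorem 1,
$$\theta(x):=\sup_\varepsilon\mathbb P(\|\Xi^\varepsilon(\tilde L)\|>x)\to0\qquad(x\to\infty).$$
If $\tilde L=L^1+L^2$, with independent summands and $L^1$ symmetric, then $-L^1+L^2$ has the law of $\tilde L$. The triangle inequality gives
$$\mathbb P(\|\Xi^\varepsilon(L^1)\|>x)\le2\theta(x). \tag{13}$$

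A centred Gaussian vector or Rademacher sum $Y$ in a Hilbert space satisfies $\mathbb E\|Y\|^4\le3(\mathbb E\|Y\|^2)^2$. By the Paley–Zygmund inequality,
$$\mathbb P\big(\|Y\|^2\ge\tfrac12\mathbb E\|Y\|^2\big)\ge1/12 . \tag{14}$$

First let $L^1$ consist of the jumps of $\tilde L$ larger than $\delta$. Multiplying these jumps by independent signs does not change their law. Applying (14) conditionally on the jumps, and then (13), gives
$$\mathbb P\Big(\sum_{|\Delta\tilde L_r|>\delta}\|\Psi_r^\varepsilon\Delta\tilde L_r\|^2>2x^2\Big)\le24\,\theta(x).$$
Let $\varepsilon,\delta\downarrow0$, and then $x\to\infty$. The jumps of $L$ are a.s. among those of $\tilde L$, so (2) follows.

If $L$ has a Gaussian part, we may instead take $L^1$ to be a real Brownian motion times some $z\ne0$. Then (13), (14) and monotone convergence give $\int_0^Tc_s(z)^2ds<\infty$. But $B$ is bounded, so $|e^{sA}z|\le C\sqrt s\,c_s(z)$. The integral therefore diverges, a contradiction.

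**The finite-dimensional case.** Put $h_y(t)=B^*e^{-tA^*}y$. By duality, $c_s(f)$ is the best constant in
$$|\langle f,y\rangle|\le c\,\|h_y\|_{L^2(0,s)} .$$
The number $\langle f,y\rangle$ is a fixed linear function of the derivatives $h_y^{(j)}(0)$ with $j<k$. So Lemma 10 gives $c_s(f)\le Cs^{1/2-k}$.

By minimality of $k$, some $y$ has $\langle f,y\rangle\ne0$ and $h_y(t)=O(t^{k-1})$. This gives the matching lower bound. For $|z|<1/2$, direct integration gives
$$\int_0^T\big(1\wedge z^2s^{1-2k}\big)\,ds\asymp w(z).$$
Now use (11).

**The heat equation.** The bound $c_s(f)\le Ce^{C/s}$ is the standard estimate for the cost of null control [6].

For a lower bound, choose $\phi\in C_c^\infty(\mathcal O\setminus\overline{\mathcal O_0})$ with $\langle f,\phi\rangle\ne0$. Duality and the Gaussian heat kernel bound give
$$|\langle e^{sA}f,\phi\rangle|\le c_s(f)\Big(\int_0^s\|1_{\mathcal O_0}e^{rA}\phi\|^2dr\Big)^{1/2}\le C\,c_s(f)\,e^{-c/s}.$$
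The left side has a nonzero limit as $s\downarrow0$. Thus $\log c_s(f)\asymp1/s$ for small $s$. It follows that $\int_0^T(1\wedge z^2c_s(f)^2)\,ds\asymp1/\log(1/|z|)$ for small $z$, and (11) finishes the proof. ∎

## 8. Brownian targets

**Proof of Theorem 5.** Write $\xi=g(W_T)$ and $s=T-t$. Let $\varphi_s$ be the density of $N(0,sI)$.

*Sufficiency.* Let $F$ satisfy (3). After subdividing, we may assume that $F$ has positive measure and that $g$ is bounded on $F$. Put
$$Z_t=\mathbb P(W_T\in F\mid\mathcal F_t),\qquad b_t=Z_t^{-1}\,\mathbb E[\xi1_F(W_T)\mid\mathcal F_t].$$
For $t\ge T/2$, the density of $W_t$ is uniformly bounded. Jensen's inequality therefore gives
$$\begin{aligned}\mathbb E\big[Z_t1_F(W_T)|\xi-b_t|^p\big]&\le\mathbb E\iint_{F\times F}|g(x)-g(y)|^p\varphi_s(x-W_t)\varphi_s(y-W_t)\,dx\,dy\\&\le C\iint_{F\times F}|g(x)-g(y)|^p\varphi_{2s}(x-y)\,dx\,dy .\end{aligned}$$

We have $\int_0^\infty s^{-p}\varphi_{2s}(h)\,ds=C|h|^{-(d+2p-2)}$. Also $b$ is bounded, and $Z_t\to1$ on $\{W_T\in F\}$. It follows that $(\xi-b_t)/(T-t)\in L^p(0,T)$ a.s. on that event.

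By Lemma 9, the process corresponding to $a_t=b_t/(T-t)$ succeeds on $\{W_T\in F\}$. By Theorem 2(3), so does $\hat\beta$. Countably many such events cover almost all of $\Omega$.

*Necessity.* By the Markov property, $\mu_{T-s}=\psi(s,W_{T-s})$ for a Borel function $\psi$. Let $\mathbb P^x$ be the law of $W$ given $W_T=x$. Put
$$G=\{\Theta_p^p\le\lambda\},\qquad F=\{x:\mathbb P^x(G)\ge7/8\}.$$
By Corollary 3, these sets $F$ cover almost all of $\mathbb R^d$ as $\lambda$ runs over $\mathbb N$. Define
$$h(x,s)=\mathbb E^x\big[|g(x)-\psi(s,W_{T-s})|^p1_G\big],\qquad\text{so that}\quad\int_0^Th(x,s)s^{-p}ds\le\lambda .$$
For $x\in F$, Markov's inequality shows that $|g(x)-\psi(s,W_{T-s})|^p\le8h(x,s)$ with $\mathbb P^x$-probability at least $3/4$.

Take distinct $x,y\in F$ with $s=|x-y|^2\le T/2$. The laws of $W_{T-s}$ under $\mathbb P^x$ and $\mathbb P^y$ are Gaussian with the same scalar covariance. Their means are at most one standard deviation apart, so their total variation distance is at most $1/\sqrt{2\pi}<1/2$. Some value of $W_{T-s}$ therefore satisfies the bounds for both $x$ and $y$. Hence
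$$|g(x)-g(y)|^p\le2^{p+2}\big(h(x,|x-y|^2)+h(y,|x-y|^2)\big).$$
In polar coordinates,
$$\int_{|v|^2\le T/2}\frac{h(x,|v|^2)}{|v|^{d+2p-2}}\,dv=C\int_0^{T/2}h(x,s)s^{-p}ds\le C\lambda .$$
Thus (3) holds on every Borel subset of $F$ of diameter at most $\sqrt{T/2}$. ∎

**Proof of Proposition 6.** Let $t_n=T(1-2^{-n})$. For $n\ge1$ choose $G_n\in\sigma(W_{t_n}-W_{t_{n-1}})$ with $\mathbb P(G_n)=1-(n+1)^{-2}$. Let $G=\bigcap_nG_n$ and $\xi=1_G$. Then $\mathbb P(G)=1/2$.

To represent $\xi$, move linearly from $0$ to $1$ during $[0,t_1]$ and stay there. If $G_n$ is the first event to fail, return linearly to $0$ during $[t_n,T]$. This is adapted, and the speed is bounded on each path.

On the event where $\int_0^T(T-t)^{-1}d\langle M\rangle_t<\infty$, the local martingale $Y_t=\int_0^t(T-s)^{-1/2}dM_s$ converges as $t\uparrow T$. Integration by parts then gives
$$\xi-M_t=\int_t^T\frac{Y_s-Y_t}{2\sqrt{T-s}}\,ds=O(\sqrt{T-t}).$$
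On $G$, however, $\xi-M_{t_n}\ge1-\mathbb P(G_{n+1})=(n+2)^{-2}$, which is not $O(2^{-n/2})$. Therefore the integral is infinite a.s. on $G$. ∎
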